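\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Fact}[Lem]{Fact}
{\theorembodyfont{\rmfamily}
\newtheorem{Rem}[Lem]{Remark}}
\newcommand{\proof}{\par\noindent\emph{Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\bf Strong transitivity on Euclidean buildings\\ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the decomposition theorem of Kramer and Schillewaert for groups which are strongly transitive on the boundary of a Euclidean building. The stabilizer $B$ of a chamber at infinity maps to the translation group of an apartment. A sum over the spherical Weyl group shows that the image contains a vector in the open Weyl chamber, and this one vector yields the decomposition of $B$. An example shows that the hypothesis on cone factors cannot be dropped.
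\end{abstract}

\section*{Introduction}

This note contains a new proof of the two theorems of Kramer and Schillewaert in \cite{KS}. The first one says that strong transitivity can be detected at infinity.

\medskip\noindent\textbf{Theorem A}
{\em Equip a thick simplicial Euclidean building $X$ with its complete apartment system. A group of type-preserving automorphisms of $X$ is strongly transitive on $X$ precisely when it is strongly transitive on the building at infinity $\partial X$.}

\medskip
Earlier versions are due to Burger and Mozes for trees \cite[Lemma 3.1.1]{BM}, and to Caprace and Ciobotaru for closed automorphism groups of locally finite buildings \cite[Theorem 1.1]{CC}. Ciobotaru, M\"uhlherr and Rousseau extended the method of \cite{CC} to masures, under hypotheses which include the closedness of certain orbits \cite{CMR}. The main theorem of \cite{KS}, which implies Theorem~A, requires no discreteness.

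\medskip\noindent\textbf{Theorem B}
{\em Equip a Euclidean building $X$ with its complete apartment system. Suppose that $\partial X$ is thick and that there is no Euclidean cone among the irreducible factors of $X$. Let $G$ be a group of automorphisms of $X$ which is strongly transitive on $\partial X$. For an affine apartment $A$ and a chamber $c\in\partial A$, put $B=\{g\in G\mid g(c)=c\}$ and
\[
T=\{g\in B\mid g\text{ acts trivially on }\partial A\},\quad
V=\{g\in B\mid g\text{ has a fixed point in }A\}.
\]

(a) $V$ is a normal subgroup of $B$, and $B=TV$.

(b) The reflection of $A$ along any thick wall $M\subseteq A$ is the restriction of an element of~$G$.}

\medskip
The proof in \cite{KS} treats one half-apartment at a time. A commutator construction with three cases is applied twice, first to obtain translations transverse to a wall and then to obtain elements fixing the wall. An induction along galleries then assembles $B$ from stabilizers of pairs of opposite panels.

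We treat all of $B$ at once, and need neither the commutator construction nor the generation result. The group $V$ is the kernel of a homomorphism $\beta:B\to\RR^m$, so (a) says that $\beta(B)=\beta(T)$. Let $C\subseteq\RR^m$ be the open cone corresponding to $c$. We show that $\beta(B)\cap C$ is nonempty (\ref{Average}) and contained in $\beta(T)$ (\ref{Axis}). This suffices, because a subgroup of $\RR^m$ which meets an open cone is generated by its elements in that cone.

The new ingredient is the averaging argument in \ref{Average}. The homomorphism $\beta$ is taken from \cite[Section 3]{CC}. Elements $g$ with $\beta(g)\in C$ are strongly regular hyperbolic in the sense of \cite{CC}. Such elements are central in \cite{CC} and \cite{CMR}, where they are used through their dynamics at infinity; here no topology is involved. The passage from (a) to (b) and to Theorem~A follows \cite{KS}.

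\section{The set-up.}

Our conventions are those of \cite{KS} and \cite{Par}. The Euclidean building $X$ has dimension $m$ and carries its maximal atlas. It may be reducible, nondiscrete and metrically incomplete. Its spherical Weyl group $W_0$ acts on $\RR^m$ without nonzero fixed vectors. Coordinate changes are restrictions of maps $x\mapsto wx+a$, with $w\in W_0$ and $a\in\RR^m$, and \emph{automorphisms} are isometries which permute the charts. Hence if an affine apartment $A$ is identified with $\RR^m$ by a chart, then an automorphism $g$ is given on $A\cap g^{-1}(A)$ by such a map $x\mapsto wx+a$.

A type-preserving action on a combinatorial building is \emph{strongly transitive} if it is transitive on the pairs consisting of an apartment and a chamber in it. The \emph{thick} walls of $X$ are those which are intersections of three affine apartments. We use the following standard facts. They involve no group action, and \cite{KS} relies on them as well.

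\begin{Fact}\label{Facts}
(i) The map $E\mapsto\partial E$ is a bijection from the affine apartments to the apartments of $\partial X$. Every subset of $X$ isometric to $\RR^m$ is an affine apartment.

(ii) Finitely many affine apartments which have a chamber $c$ at infinity in common contain a common Weyl chamber $S$ with $\partial S=c$.

(iii) If a thick wall $M$ divides an affine apartment into halves $H_1,H_2$, then $M$ bounds a third half-apartment $H_3$ such that $H_1\cup H_3$ and $H_2\cup H_3$ are affine apartments.

(iv) If $\partial X$ is thick and no irreducible factor of $X$ is a Euclidean cone, then some affine apartment has at least two thick walls in each parallel class of walls.
\end{Fact}

For (i) see \cite[Corollaire 2.19, Proposition 2.25]{Par}, and for (ii) see \cite[Corollaire 1.6, Proposition 1.7]{Par}. Statement (iii) says that a thick wall is a branch point of its wall tree \cite[Section 4]{KW}. Statement (iv) can be checked in each irreducible factor. In a tree, take a line through two branch points. In higher dimension, the points lying on thick walls of all directions are cobounded in every apartment \cite[Proposition 4.21]{KW}.

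\section{The proofs.}

Let $X,G,A,c$ be as in Theorem B. By \ref{Facts}(i), the group $G$ is transitive on the pairs $(E,d)$, where $E$ is an affine apartment and $d\in\partial E$ is a chamber. In particular, \ref{Facts}(iv) holds for $A$. We identify $A$ with $\RR^m$ by a chart. The Weyl chambers in $A$ representing $c$ are then the translates of the closure of an open simplicial cone $C\subseteq\RR^m$.

The first lemma is well known, compare \cite[Section 3]{CC} and \cite[Lemma 2.2]{KS}.

\begin{Lem}\label{Beta}
There is a homomorphism $\beta:B\to\RR^m$ with kernel $V$ such that
\[
b(x)=x+\beta(b)\qquad\text{whenever }b\in B\text{ and }x,b(x)\in A.
\]
\end{Lem}

\proof
The set $A\cap b^{-1}(A)$ contains a translate of $C$ by \ref{Facts}(ii), and $b$ acts on this set as $x\mapsto wx+a$. Since $b$ fixes $c$, we have $w=1$. Put $\beta(b)=a$. Then $\beta(b)=0$ if and only if $b\in V$. For $b,b'\in B$ there is, again by \ref{Facts}(ii), a point $x$ with $x,b'(x),bb'(x)\in A$. Evaluation at $x$ gives $\beta(bb')=\beta(b)+\beta(b')$.
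\qed

\begin{Lem}\label{Average}
The group $\Gamma=\beta(B)$ meets $C$.
\end{Lem}

\proof
Given a point $x$ of an affine apartment $E$ and a chamber $d\in\partial E$, choose $g\in G$ with $g(d)=c$ and $g(x)\in A$, and put
\[
h(x,d)=g(x)+\Gamma\in\RR^m/\Gamma.
\]
Two choices of $g$ differ by an element of $B$. So by \ref{Beta} the function $h$ is well defined, and it is $G$-invariant by construction. For each $w\in W_0$, choose an element of $G$ which stabilizes $A$ and maps $w^{-1}c$ to $c$. It acts on $A$ as $x\mapsto wx+a_w$ for some $a_w\in\RR^m$, whence
\[
h(x,w^{-1}c)=wx+a_w+\Gamma\qquad\text{for all }x\in A.
\]
The vector $\sum_w wx$ is fixed by $W_0$ and therefore zero. Thus the sum of $h(x,d)$ over all chambers $d\in\partial A$ is a constant $\kappa$, independent of $x\in A$. By $G$-invariance,
\begin{equation}\label{Constant}
\sum_{d\in\partial E}h(x,d)=\kappa\qquad\text{for every affine apartment $E$ and every }x\in E.
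\end{equation}

Let $x$ lie on a thick wall $M\subseteq A$, and let $H_1,H_2\subseteq A$ and $H_3$ be as in \ref{Facts}(iii). Let $f_i$ be the sum of $h(x,d)$ over the chambers $d\in\partial H_i$. By (\ref{Constant}) we have $f_1+f_3=\kappa=f_2+f_3$, so
\[
f_1=f_2.
\]
We write this out in coordinates. If $r\neq0$ is perpendicular to a wall, then $\langle r,\cdot\rangle$ has a constant sign $\varepsilon(r)=\pm1$ on $C$, and we put $r^+=\varepsilon(r)r$. If $u\neq0$ is perpendicular to $M$, then the chamber $w^{-1}c$ lies on the side of $M$ to which $u$ points if and only if $\varepsilon(wu)=1$. Hence $f_1=f_2$ means that
\[
\sum_{w\in W_0}\varepsilon(wu)(wx+a_w)\in\Gamma.
\]
If $M+u$ is also a thick wall, then the same holds with $x+u$ in place of $x$. Subtracting, we obtain
\begin{equation}\label{RootSum}
\sum_{w\in W_0}(wu)^+\in\Gamma.
\end{equation}

Now write $C=\{x\mid\langle x,u_i\rangle>0\text{ for }i=1,\ldots,m\}$. By \ref{Facts}(iv) we may scale each $u_i$ so that its length is the distance between two thick walls of $A$ perpendicular to it. Then (\ref{RootSum}) gives
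\[
v=\sum_{i=1}^m\sum_{w\in W_0}(wu_i)^+\in\Gamma,
\]
and the classical argument for the sum of the positive roots shows that $v\in C$. Indeed, let $s$ be the reflection along $u_j^\perp$. No other reflection hyperplane of $W_0$ separates $C$ from $s(C)$, so $s((wu_i)^+)=(swu_i)^+$ unless $wu_i$ is parallel to $u_j$. Hence $s$ permutes the summands not parallel to $u_j$, and their sum is perpendicular to $u_j$. The remaining summands are positive multiples of $u_j$, and $u_j$ is one of them. Thus $\langle v,u_j\rangle>0$ for every $j$.
\qed

The next proof applies to a Weyl chamber the construction used for rays in \cite[Proposition 2.3]{KW} and for half-apartments in \cite[Lemma 2.1]{KS}.

\begin{Lem}\label{Axis}
If $g\in B$ and $v=\beta(g)\in C$, then $v\in\beta(T)$.
\end{Lem}

\proof
Let $S\subseteq A\cap g^{-1}(A)$ be a Weyl chamber with $\partial S=c$. Then $g$ maps $S$ into itself by $x\mapsto x+v$. Since $v\in C$, each $x\in A$ satisfies $x+nv\in S$ for all large $n$, and the point
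\[
\varphi(x)=g^{-n}(x+nv)
\]
is the same for all these $n$. The map $\varphi:A\to X$ is an isometric embedding, because one $n$ serves for any two given points. It is the identity on $S$, and $g(\varphi(x))=\varphi(x+v)$. So by \ref{Facts}(i), $E=\varphi(A)$ is an affine apartment with $g(E)=E$ and $c\in\partial E$. Choose $k\in B$ with $k(E)=A$. Then $kgk^{-1}\in B$ stabilizes $A$. By \ref{Beta} it translates $A$ by $\beta(kgk^{-1})=v$, and in particular it lies in $T$.
\qed

\noindent\emph{Proof of Theorem B.}
By \ref{Average} there is a vector $v\in\beta(B)\cap C$. Let $b\in B$. For large $n$, the vector $\beta(b)+nv$ lies in $\beta(B)\cap C$ as well. Both vectors belong to the group $\beta(T)$ by \ref{Axis}, and hence so does $\beta(b)$. Since $V=\ker\beta$, this proves (a).

Let $A'$ be an affine apartment with $c\in\partial A'$. Some element of $B=TV$ maps $A'$ onto $A$. As $T$ stabilizes $A$, some element of $V$ does so too, and by \ref{Beta} it fixes $A\cap A'$ point-wise. But $A$ and $c$ were arbitrary. So whenever two affine apartments share a chamber at infinity, an element of $G$ maps the first onto the second and fixes their intersection point-wise. For a thick wall $M\subseteq A$ and $H_1,H_2,H_3$ as in \ref{Facts}(iii), apply this to each arrow in
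\[
A=H_1\cup H_2\longrightarrow H_1\cup H_3\longrightarrow H_2\cup H_3\longrightarrow H_2\cup H_1=A.
\]
The composite fixes $M$ point-wise and maps $H_1$ onto $H_2$. It therefore restricts to the reflection of $A$ along $M$, which proves (b).
\qed

\noindent\emph{Proof of Theorem A.}
Let $G$ be the group in question, let $N$ be the stabilizer of an affine apartment $A$, and let $W$ be the affine Coxeter group of $A$. By \ref{Facts}(i), $G$ is transitive on the apartments of $X$ if and only if it is transitive on those of $\partial X$. So it remains to consider $N$.

Assume that $G$ is strongly transitive on $\partial X$. The hypotheses on $X$ in Theorem B were used only through the conclusion of \ref{Facts}(iv). This conclusion holds here, since all walls of a thick simplicial Euclidean building are thick. By (b), $N$ induces all reflections in $W$, so it is transitive on the chambers of $A$. Conversely, if the type-preserving group $N$ is transitive on the chambers of $A$, then it induces $W$ on $A$. It thus induces $W_0$ on $\partial A$ and is transitive on the chambers of $\partial A$.
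\qed

\begin{Rem}
It is left open in \cite[Remark 2.6]{KS} whether Theorem B extends to products in which some, but not all, factors are cones. Both conclusions can fail there.

Let $Y$ be the Euclidean cone over $\{1,2,3\}$, with tip $o$, and let $Z$ be the trivalent tree. Give $X=Y\times Z$ the affine Weyl group $\{\pm1\}^2\ltimes\RR^2$. Call $g\in\mathrm{Aut}(Z)$ even if it preserves the two classes of the bipartition of $Z$, and odd otherwise. Put
\[
G=\{(\sigma,g)\in\mathrm{Sym}(3)\times\mathrm{Aut}(Z)\mid\sigma\text{ and }g\text{ have the same parity}\}.
\]
The group $\mathrm{Aut}(Z)$ is $2$-transitive on the ends, and a translation of length $1$ along a line is odd and fixes both ends of that line. Hence $G$ is strongly transitive on the thick building $\partial X$.

Let $L\subseteq Z$ be a line with an end $\xi$. Let $A$ be the product of the line from $1$ to $2$ with $L$, and let $c=(1,\xi)$. An element $(\sigma,g)\in T$ has $\sigma=1$. So does an element of $V$, since then $g$ fixes a ray and $\sigma$ is an even permutation fixing $1$. But $B$ contains an element with $\sigma=(2\,3)$, so $B\neq TV$. A reflection of $A$ along the thick wall $\{o\}\times L$ would combine the odd permutation $(1\,2)$ with an even automorphism of $Z$, so (b) fails too.

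Completeness of the apartment system, which we used in \ref{Axis}, cannot be dropped either; see the example in \cite[Section 1.2]{CMR}.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{BM}
M. Burger and S. Mozes, Groups acting on trees: from local to global structure, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 92} (2000), 113--150.

\bibitem{CC}
P.-E. Caprace and C. Ciobotaru, Gelfand pairs and strong transitivity for Euclidean buildings, Ergodic Theory Dynam. Systems {\bf 35} (2015), 1056--1078; arXiv:1304.6210.

\bibitem{CMR}
C. Ciobotaru, B. M\"uhlherr and G. Rousseau, The cone topology on masures, with an appendix by A. H\'ebert, Adv. Geom. {\bf 20} (2020), 1--28; arXiv:1703.00318.

\bibitem{KS}
L. Kramer and J. Schillewaert, Strongly transitive actions on Euclidean buildings, Israel J. Math. {\bf 219} (2017), 163--170. Numbering as in arXiv:1506.03594.

\bibitem{KW}
L. Kramer and R. M. Weiss, Coarse equivalences of Euclidean buildings, with an appendix by J. Schillewaert and K. Struyve, Adv. Math. {\bf 253} (2014), 1--49; arXiv:0902.1332.

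\bibitem{Par}
A. Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries, in: Crystallographic groups and their generalizations (Kortrijk, 1999), Contemp. Math. {\bf 262}, Amer. Math. Soc., Providence, RI, 2000, 263--302.

\end{thebibliography}

\end{document}
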